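\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathbf K}
\newcommand{\BB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\mult}[1]{\mathfrak X^{#1}_{\mathrm{mult}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Der}{Der}

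\begin{document}

\title{Weak Poisson 2-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Drinfeld's correspondence to all finite-dimensional Lie 2-bialgebras, with no strictness assumption. Quasi-Poisson structures on a 2-connected weak Lie 2-group, taken up to twists vanishing to second order at the unit, are in bijection with Lie 2-bialgebra structures on its Lie 2-algebra. Every Lie 2-bialgebra arises in this way. The main tool is a universal lifting theorem for multiplicative polyvector fields on weak Lie 2-groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Drinfeld classified the multiplicative Poisson structures on a connected, simply connected Lie group by Lie bialgebra structures on its Lie algebra \cite{Dr}. Chen, Sti\'enon and Xu raised this theorem by one categorical level \cite{CSX}. They matched connected, simply connected quasi-Poisson 2-groups with quasi-Lie 2-bialgebras, by means of a universal lifting theorem for polyvector fields. Bursztyn, Cabrera and del Hoyo later placed the Poisson case within the Lie theory of Poisson double groupoids \cite{BCH}. All these 2-groups are strict.

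The infinitesimal theory is more general. A Lie 2-bialgebra in the sense of Bai, Sheng and Zhu \cite{BSZ} has a Jacobiator, a co-Jacobiator, and a homotopy for the compatibility of bracket and cobracket. The theorem of \cite{CSX} requires the first and the third to vanish. It therefore leaves out the weak Lie 2-bialgebras of \cite{CSXw} with nonzero Jacobiator, among them the string example given in \cite{CSX} itself. Lie 2-bialgebras are instances of the 2-shifted Poisson structures studied in \cite{KLS}, and the integration of shifted Poisson structures is listed as a direction for future work in \cite{CH}. We know of no earlier integration theorem for general Lie 2-bialgebras.

We model a weak Lie 2-group by a finite-dimensional Kan simplicial manifold $X$ with $X_0=\{e\}$. The manifold $X_2$ of triangles plays the role of the multiplication, and $X_3$ that of the associator. A bivector field $\pi$ on $X_2$ is \emph{multiplicative} if it satisfies a normalization condition and the four face maps make $X_3$ coisotropic in
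\[ (X_2,\pi)\times(X_2,-\pi)\times(X_2,\pi)\times(X_2,-\pi). \]
There is a natural vector bundle $A\to X_1$, and sections $T$ of $\wedge^kA$ vanishing at $e$ have coboundaries $\partial T$, which are multiplicative $k$-vector fields. A \emph{quasi-Poisson structure} is a pair $(\pi,\eta)$ with $\frac12[\pi,\pi]=\partial\eta$ and $\eta$ invariant under $\pi$. It can be twisted by such a section of $\wedge^2A$. A section is \emph{small} if it vanishes to second order at $e$, that is, if its value and first derivative are zero there. We call $X$ \emph{2-connected} if the loop space of its geometric realization is 2-connected. For a Lie group this means connected and simply connected.

\begin{main}\label{A}
Let $X$ be a 2-connected weak Lie 2-group. Differentiation is a bijection from the quasi-Poisson structures on $X$, modulo small twists, onto the Lie 2-bialgebra structures on its Lie 2-algebra. It also induces a bijection between twist classes on the two sides.
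\end{main}

\begin{main}\label{B}
Every finite-dimensional Lie 2-bialgebra is isomorphic to the infinitesimal of a quasi-Poisson structure on a finite-dimensional, 2-connected weak Lie 2-group.
\end{main}

Both results rest on the next one. In it, $\mult k$ is the space of multiplicative $k$-vector fields on $X$, and $\cA^k$ is its infinitesimal counterpart.

\begin{main}\label{C}
For every weak Lie 2-group, differentiation is a morphism of graded Lie algebras $D:\bigoplus_{k\ge1}\mult k\to\bigoplus_{k\ge1}\cA^k$. If $X$ is 2-connected, the sequence
\[ 0\to\{\text{small sections of }\wedge^kA\}\xrightarrow{\ \partial\ }\mult k\xrightarrow{\ D\ }\cA^k\to0 \]
is exact for every $k\geq1$.
\end{main}

Small twists act freely, so they cannot be dropped from Theorem~\ref{A}. Nor can 2-connected be weakened to 1-connected (Example~\ref{torus}). We do not claim that $\eta$ can be twisted to zero whenever the co-Jacobiator vanishes. Example~\ref{strict} compares our results with those of \cite{CSX} on strict 2-groups.

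Several ideas come from earlier work. Coisotropic graphs go back to Weinstein \cite{We}, and the symplectic analogue of our condition appears in \cite{LS}. The operator $\partial$, the twists and the resulting crossed module follow the case of Lie groupoids \cite{ILX,BCLX}. The link between Poisson groups and shifted Poisson structures is due to Safronov \cite{Sa}. The bundle $P$ of Section~\ref{symbols} is essentially dual to the 2-cotangent of \cite{Ro}. Apart from standard facts, we quote the differentiation of simplicial manifolds from \cite{CH} and the existence of good hypercovers from \cite{RW}. Higher van Est theorems appear in \cite{CH,Nu}. We include a proof of the variant that we need, which has coefficients and a hypothesis on the realization only.

\section{Lie 2-bialgebras}

\subsection{The big bracket}

Let $V=(\theta\xrightarrow{\phi}\g)$ be a Lie 2-algebra, that is, a finite-dimensional real two-term $L_\infty$-algebra. Its Chevalley--Eilenberg algebra $(O,Q)$ is freely generated by $\g^*$ in degree 1 and $\theta^*$ in degree 2, and the linear part of $Q$ is $\phi^*$. Isomorphisms of Lie 2-algebras are isomorphisms of these dg algebras. We write $\xi^i\in O^1$ and $\upsilon^a\in O^2$ for generators, and we put $M=\ker\phi$ and $\h=\coker\phi$.

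A \emph{$k$-vector of degree $|t|$} is a graded skew-symmetric multiderivation $t:O^{\times k}\to O$ that raises the total degree by $|t|+2-2k$. It is \emph{pointed} if its values lie in $O^{\ge1}$. We use the bracket
\begin{equation}\label{NR}
[t,t']=t\circ t'-(-1)^{(k-1)(k'-1)+|t||t'|}\,t'\circ t,
\end{equation}
where $t\circ t'$ is the signed sum of $t(t'(\dots),\dots)$ over unshuffles. Up to the usual suspension signs, this is the big bracket of \cite{CSXw,BSZ}. The same formula, without degrees, is our convention for the Schouten bracket on a manifold.

The pointed $k$-vectors of degree $-1$ form the space $\cR^k=\g^*\otimes\wedge^k\theta$, and there are none of lower degree. A pointed $k$-vector $t$ of degree 0 vanishes whenever two arguments lie in $O^1$. It is determined by the values $t(\upsilon,\dots,\upsilon)\in O^2$ and by its \emph{symbol}, the values $t(\xi,\upsilon,\dots,\upsilon)\in O^1$. Let $\cA^k$ be the space of those $t$ for which $[Q,t]=0$.

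\subsection{Lie 2-bialgebras and their twists}

\begin{definition}
A \emph{Lie 2-bialgebra structure} on $V$ is a pair $(t,r)\in\cA^2\times\cR^3$ such that
\[ \tfrac12[t,t]=[Q,r],\qquad [t,r]=0 .\]
Its \emph{twist} by $R\in\cR^2$ is $\bigl(t+[Q,R],\ r+[t,R]+\frac12[[Q,R],R]\bigr)$.
\end{definition}

This is the definition of \cite{BSZ}, with the master equation sorted by the number of arguments. In the notation used there, and up to signs, $Q=t_{11}+t_{21}+t_{31}$, $t=t_{12}+t_{22}$ and $r=t_{13}$. The Jacobiator is $t_{31}$, and $t_{22}\in\wedge^2\g^*\otimes\wedge^2\theta$ is the compatibility homotopy. The weak Lie 2-bialgebras of \cite{CSXw} are those with $t_{22}=0$. The quasi-Lie 2-bialgebras of \cite{CSX} are those with $t_{22}=t_{31}=0$.

\section{Universal lifting theorem}

\subsection{Weak Lie 2-groups}

Manifolds are Hausdorff, paracompact and of pure finite dimension. A \emph{Lie $\infty$-group} is a simplicial manifold $X$ with $X_0=\{e\}$ whose horn maps $X_p\to\mathrm{Hom}(\Lambda^p_i,X)$ are surjective submersions. It is \emph{$n$-connected} if its fat realization $\|X\|$ is $(n+1)$-connected. All degeneracies of $e$ are again denoted by $e$. For a face $f$ of $\Delta^p$, we write $y_f$ for the restriction of $y\in X_p$ to $f$, and $g_f$ for the pullback of a function or form $g$ along $y\mapsto y_f$.

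\begin{definition}
A \emph{weak Lie 2-group} is a Lie $\infty$-group whose horn maps are local diffeomorphisms for $p\ge3$.
\end{definition}

Requiring diffeomorphisms gives the Lie 2-groups of Henriques \cite{He}. We allow local diffeomorphisms, in the spirit of \cite{RW}, because his 2-truncated integration of a Lie 2-algebra is smooth only when a certain period group is discrete.

\begin{lemma}\label{cone}
Let $X$ be a Lie $\infty$-group, and let $S\subset\Delta^p$ be a nonempty union of faces that all contain the vertex $i$. Then $X_p\to\mathrm{Hom}(S,X)$ is a surjective submersion of manifolds. It is a local diffeomorphism if $X$ is a weak Lie 2-group, $p\geq2$, and $S$ contains every triangle through $i$.
\end{lemma}

\begin{proof}
The faces outside $S$ come in pairs $(f,f\cup\{i\})$. Adding the pairs in order of dimension builds $\Delta^p$ from $S$ by filling horns. The same procedure builds $S$ from $\{i\}$. Under the last hypothesis, the horns filled between $S$ and $\Delta^p$ have dimension at least 3.
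\end{proof}

A simplicial vector bundle is \emph{Kan} if its horn maps are fibrewise surjective.

\begin{lemma}\label{lift}
Let $\mathcal E\to Z$ be a Kan simplicial vector bundle. A simplicial homotopy $Z\times\Delta^1\to Z$ with one end the identity is covered by a homotopy of $\mathcal E$ with the same property. The latter consists of smooth bundle maps compatible with the face maps, and so induces chain homotopies in the usual way.
\end{lemma}

\begin{proof}
Choose smooth linear right inverses of the horn maps, and use induction on $p$. The prism $\Delta^p\times\Delta^1$ is obtained from its sides and one end by filling $p+1$ horns. Fill them with the chosen right inverses.
\end{proof}

Let $N^\bullet(X)$ be the dg algebra of normalized smooth cochains, with differential $\delta=\sum(-1)^id_i^*$ and the cup product. Let $\K$ be the Dold--Kan denormalization. With the shuffle product, it sends a nonnegatively graded commutative dg algebra $B$ to a cosimplicial commutative algebra $\BB=\K B$, whose normalized elements of level $p$ form $B^p\subset\BB_p$. The ideals $\K(B^{\geq j})$ form a multiplicative filtration, and they vanish at levels $p<j$.

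\begin{theorem}[{\cite[Theorems 2 and 4 of the introduction]{CH}; see also \cite{Pr}}]\label{diff}
There is a natural surjection of dg algebras $q:N^\bullet(X)\to O$, where $O$ is free as a graded commutative algebra. The map $F\mapsto dF(e)$ identifies the indecomposables of $O$ with the normalization $\LL$ of $T^*_eX_\bullet$. Moreover, $q$ is the normalization of a morphism of cosimplicial algebras $\kappa:C^\infty(X_\bullet)\to\K O$, universal among morphisms into denormalized dg algebras. For the nerve of a Lie group, $q$ is the classical van Est map.
\end{theorem}

By the filtration just described, $\kappa$ depends only on Taylor series at $e$. For a weak Lie 2-group, $\LL$ lies in degrees 1 and 2. Thus $O$ defines a Lie 2-algebra, \emph{the Lie 2-algebra of $X$}.

\subsection{A van Est theorem}

A \emph{representation} $E$ of $X$ is a sequence of vector bundles $E\to X_p$ with smooth isomorphisms $E_{\tau^*y}\to E_y$, functorial in the simplicial operator $\tau$. Its sections form a cosimplicial vector space $C^\bullet(X,E)$ with normalization $N^\bullet(X,E)$. Base change along $\kappa$ gives a differential on $O\otimes E_e$ and a surjective chain map
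\[ q:N^\bullet(X,E)\to O\otimes E_e,\qquad q(Fs)=q(F)\otimes s(e). \]
Let $J^\bullet(E)$ be its kernel. Then $J^0(E)=0$, and $J^1(E)$ consists of the small sections.

\begin{theorem}\label{vanest}
If $X$ is an $n$-connected Lie $\infty$-group, then $H^i(J(E))=0$ for $i\le n+1$.
\end{theorem}

\begin{proof}
Put $C=C^\bullet(X,E)$, and let $\widehat C$ be the complex of Taylor series at $e$. Filter $\widehat C$ by order of vanishing and $O$ by word length. On graded pieces, $\kappa$ is the shuffle map $S^i(\K\LL)\otimes E_e\to\K(S^i\LL)\otimes E_e$. In characteristic zero this is a quasi-isomorphism by the Eilenberg--Zilber theorem. Both filtrations are complete, so $\widehat C\to\K(O\otimes E_e)$ is a quasi-isomorphism. It remains to prove that $C\to\widehat C$ is bijective on $H^i$ for $i\le n$ and injective on $H^{n+1}$.

View $\Delta^{p+1+j}$ as the join $\Delta^p\star\Delta^j$. Let $Z_{p,j}\subset X_{p+1+j}$ consist of the simplices whose face $\Delta^j$ is $e$. This manifold submerses onto $X_p$, and it has two further properties.
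\begin{enumerate}
\item[(i)] For each vertex $v$ of $\Delta^p$, restriction to $\Delta^p$ and to $v\star\Delta^\bullet$ is a hypercover $Z_{p,\bullet}\to X_p\times Z_{0,\bullet}$. This is Lemma~\ref{cone} for $S=(\Delta^p\star\partial\Delta^j)\cup(v\star\Delta^j)$.
\item[(ii)] Moving the vertices of $\Delta^p$ to the first vertex of $\Delta^j$ contracts $Z_{\bullet,j}$ to $e$ and keeps $e$ fixed. The vertical tangent bundle of $Z_{\bullet,j}\to X$ is Kan, by Lemma~\ref{cone} for $S=\Delta^p\cup(\Lambda^p_v\star\Delta^j)$.
\end{enumerate}
Hypercovers induce weak equivalences of realizations and isomorphisms in sheaf cohomology \cite{Ja}. By (i), the map of simplicial spaces $\|Z_{p,\bullet}\|\to X_p$ is homotopy cartesian. By (ii), its source has contractible realization. Hence $\|Z_{0,\bullet}\|\simeq\Omega\|X\|$ \cite[Proposition 1.6]{Se}, and this space is $n$-connected.

Let $\cD^{p,j,l}$ be the space of $E$-valued $l$-forms along the fibres of $Z_{p,j}\to X_p$. Let $\cD$ be the total complex and $\widehat\cD$ its complex of Taylor series at $e$. Pullback gives a commutative square
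\[ \begin{array}{ccc} C&\to&\cD\\ \downarrow&&\downarrow\\ \widehat C&\to&\widehat\cD .\end{array} \]
The bottom arrow is a quasi-isomorphism by the formal Poincar\'e lemma.

The right arrow is surjective by Borel's theorem, and its kernel consists of the forms that are flat at $e$. Fix $j$ and $l$. By Lemma~\ref{lift}, the contraction in (ii) lifts to the vertical tangent bundle and to $E^*$. The resulting cochain homotopy preserves flat forms. It joins the identity to a pullback along the constant map $e$, which kills them. So the kernel is acyclic, and the right arrow is a quasi-isomorphism.

For fixed $p$, the double complex $\cD^{p,\bullet,\bullet}$ computes the cohomology of $Z_{p,\bullet}$ with coefficients in the inverse image of the sheaf of sections of $E\to X_p$. By (i), we may replace $Z_{p,\bullet}$ by $X_p\times Z_{0,\bullet}$. The Poincar\'e lemma with parameters then identifies this cohomology with $H^\bullet(\|Z_{0,\bullet}\|;C^p)$. It is $C^p$ in degree 0 and vanishes in degrees $1,\dots,n$. Therefore the top arrow is bijective on $H^i$ for $i\leq n$ and injective on $H^{n+1}$.
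\end{proof}

\subsection{Multiplicative polyvector fields}

For the rest of this section, $X$ is a weak Lie 2-group. Faces and degeneracies act on tangent vectors by their differentials. For $y\in X_p$ with $p\ge2$ and an edge $\ep=ij$, put
\[ L_\ep(y)=\ker d_i\cap\ker d_j\subset T_yX_p .\]
Let $f$ be a triangle containing $\ep$. Apply Lemma~\ref{cone} to the union of $f$ with the facets opposite to $i$ and $j$. It shows that restriction $L_\ep(y)\to L_\ep(y_f)$ is an isomorphism. Define a vector bundle $A\to X_1$ and a bundle map $\rho$ by
\[ A_x=L_{12}(s_0x),\qquad \rho=d_0:A_x\to T_xX_1 .\]
The simplex $s_iy$ has the faces $y=d_is_iy$ and $s_0y_\ep$, and these share the edge $\ep$. We thus get an isomorphism
\[ A_{y_\ep}\to L_\ep(y),\qquad a\mapsto a^\ep ,\]
which we extend to exterior powers. By construction, the restriction of $a^\ep$ to a face $f$ is $a^\ep$ if $f\supsetneq\ep$, it is $\rho(a)$ if $f=\ep$, and it is zero if $f\not\supset\ep$.

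\begin{lemma}\label{deg}
Let $a\in A_x$. At $s_0x$ we have $a^{12}=a$ and $a^{12}+a^{02}=s_0\rho(a)$. At $s_1x$ we have $a^{01}+a^{02}=s_1\rho(a)$.
\end{lemma}

\begin{proof}
The vector $s_0a$ lies in $L_{23}(s_1s_0x)$ and has $d_0s_0a=d_1s_0a=a$. This gives $a^{12}=a$. Next, $s_1a$ and $a^{13}+a^{23}$ both have faces $(d_1,d_2,d_3)=(a,a,0)$, so they are equal. Likewise $s_2a$ and $a^{12}+a^{13}$ both have faces $(0,a,a)$. Now apply $d_0$.
\end{proof}

For a $k$-vector field $\pi$, put $\bar\pi=(-1)^{k+1}\pi$. This operation preserves the Schouten bracket. If $\pi$ lives on $X_2$, let $\tilde\pi=(\pi,\bar\pi,\pi,\bar\pi)$ on $X_2^4$. We regard $X_3$ as immersed in $X_2^4$ by $(d_0,d_1,d_2,d_3)$. An immersed submanifold is \emph{coisotropic} for a polyvector field if the latter vanishes on all tuples of conormal covectors. By \eqref{NR}, this property is preserved by the Schouten bracket.

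\begin{definition}
Let $k\ge1$. A $k$-vector field $\pi$ on $X_2$ is \emph{normalized} if $\pi(e)=0$ and $s_0X_1$ and $s_1X_1$ are coisotropic. It is \emph{multiplicative} if, in addition, $X_3$ is coisotropic for $\tilde\pi$.
\end{definition}

The multiplicative polyvector fields form a graded Lie algebra $\bigoplus_{k\geq1}\mult k$. For $T\in\Gamma(\wedge^kA)$ with $k\geq0$, define on $X_2$
\[ T^{[01]}=T^{01},\quad T^{[12]}=T^{12},\quad T^{[02]}=\overline{T^{02}},\qquad \partial T=T^{[01]}+T^{[12]}+T^{[02]} .\]
Then $\widetilde{\partial T}$ is a sum of terms $T_{(\ep)}$ over the six edges of $\Delta^3$. An inspection of signs shows that $T_{(\ep)}$ is $T^\ep$ on one of the two faces containing $\ep$, and $\overline{T^\ep}$ on the other. Let $\cT^k$ be the space of sections of $\wedge^kA$ vanishing at $e$.

\begin{lemma}\label{two}
Let $y\in X_3$, let $f$ and $f'$ be the two triangles containing an edge $\ep$, and let $U$ and $U'$ be $k$-vectors at $y_f$ and $y_{f'}$. Then $X_3$ is coisotropic at $y$ for $U+\overline{U'}$ if and only if $U=T^\ep$ and $U'=T^\ep$ for some $T\in\wedge^kA_{y_\ep}$.
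\end{lemma}

\begin{proof}
The tangent vectors to $X_3$ that vanish on the other two triangles are the vectors $a^\ep$. So the conormal space projects onto the space of pairs $(\alpha,\alpha')$ with $\alpha(a^\ep)+\alpha'(a^\ep)=0$ for all $a$. Suppose that $X_3$ is coisotropic. Inserting pairs $(\alpha,0)$ and $(0,\alpha')$ shows that $U=T^\ep$ and $U'=T'^\ep$ for some $T$ and $T'$. For $U$ and $U'$ of this form, the value of $U+\overline{U'}$ on $k$ pairs is $(T-T')^\ep(\alpha_1,\dots,\alpha_k)$. Both directions follow.
\end{proof}

\begin{proposition}\label{crossed}
\begin{enumerate}
\item $\partial$ maps $\cT^k$ to $\mult k$.
\item For $\pi\in\mult k$ and $T\in\Gamma(\wedge^lA)$ with $l\ge0$, there is a unique section $\pi\cdot T$ of $\wedge^{k+l-1}A$ with $[\pi,T^{[\ep]}]=(\pi\cdot T)^{[\ep]}$ for all three edges.
\item $[T^{[\ep]},T'^{[\ep']}]=0$ whenever $\ep\neq\ep'$.
\end{enumerate}
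Consequently $\partial:\bigoplus\cT^k\to\bigoplus\mult k$ is a crossed module of graded Lie algebras, with $[T,T']=\partial T\cdot T'$.
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{two}, $X_3$ is coisotropic for each $T_{(\ep)}$. The field $\partial T$ is normalized by Lemma~\ref{deg} and $T(e)=0$.

(2) $X_3$ is coisotropic for $[\tilde\pi,T_{(\ep)}]$. By Lemma~\ref{two}, the value of $[\pi,T^{[\ep]}]$ at $z$ is $S(z,\ep)^{[\ep]}$ for some $S(z,\ep)\in\wedge A_{z_\ep}$. Moreover, $S$ takes the same value on two faces of a tetrahedron that share $\ep$. For $\ep=ij$, the tetrahedron $s_iz$ gives $S(z,\ep)=S(s_0z_\ep,12)$. This depends only on $z_\ep$, and does so smoothly.

(3) Two distinct edges of a triangle lie in no other face of a tetrahedron. So $[T_{(\ep)},T'_{(\ep')}]$ has just one component, which vanishes by Lemma~\ref{two} with $U'=0$.

By (3), $[T,T']^{01}=[T^{01},T'^{01}]$. The crossed module axioms now follow from those of the Schouten bracket.
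\end{proof}

\subsection{Symbols and obstruction cocycles}\label{symbols}

A $k$-vector field $\pi$ on $X_2$ \emph{has symbol} $\sigma:T^*X_1\to\wedge^{k-1}A$ if, for all covectors $\zeta$,
\begin{equation}\label{symbol}
\iota_{\zeta_{01}}\pi=\sigma(\zeta)^{01},\qquad
\iota_{\zeta_{12}}\pi=\sigma(\zeta)^{12},\qquad
\iota_{\zeta_{02}}\bar\pi=\sigma(\zeta)^{02}.
\end{equation}
By Proposition~\ref{crossed}(2), a multiplicative $\pi$ has the symbol $\sigma(dg)=\pi\cdot g$. The symbol of $\partial T$ is $\zeta\mapsto\iota_{\rho^*\zeta}T$. Since $\pi$ is skew-symmetric, every symbol takes values in
\[ W^k=\{\sigma:\ \iota_{\rho^*\zeta}\sigma(\zeta')+\iota_{\rho^*\zeta'}\sigma(\zeta)=0\ \text{ for all }\zeta,\zeta'\}. \]

We will use the following case of the exactness of the Koszul complex.
\begin{enumerate}
\item[(K)] Let $U$ be a vector space, $Y\subset U^*$ a subspace, and $S:Y\to\wedge^{k-1}U$ a linear map with $\iota_\ell S(\ell')+\iota_{\ell'}S(\ell)=0$. Then $S(\ell)=\iota_\ell\pi$ for some $\pi\in\wedge^kU$. This $\pi$ is unique modulo the $k$-th exterior power of the annihilator of $Y$.
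\end{enumerate}
Let $c_\sigma$ be the restriction of $\sigma$ to $\ker\rho^*$. By (K), the maps $T\mapsto\iota_{\rho^*(\cdot)}T$ and $\sigma\mapsto c_\sigma$ give a fibrewise exact sequence
\begin{equation}\label{four}
0\to\wedge^k\ker\rho\to\wedge^kA\to W^k\to\coker\rho\otimes\wedge^{k-1}\ker\rho\to0 .
\end{equation}

The two ends of \eqref{four} come from representations. For $y\in X_p$, consider the simplicial vector space
\[ [j]\mapsto\bigoplus_{\tau:[j]\to[p]}T_{\tau^*y}X_j ,\]
and let $\cC_\bullet(y)$ be its chain complex modulo degenerate elements. Note that $\cC_0(y)=0$. Put
\[ \cH_y=H_1(\cC(y)),\qquad \cM_y=H_2(\cC(y))\ \subset\ P_y=\cC_2(y)/\text{boundaries}. \]
Simplicial operators induce chain maps $\cC(\tau^*y)\to\cC(y)$, so the sections of $\wedge^kP$ form a cosimplicial vector space. Elements of $\cT^k$ define normalized 1-cochains in it, and normalized $k$-vector fields define normalized 2-cochains. For $z\in X_2$, let $M_z\subset T_zX_2$ be the common kernel of $d_0$, $d_1$ and $d_2$.

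\begin{lemma}\label{reps}
\begin{enumerate}
\item $\cH$ and $\cM$ are representations of $X$, and $P$ is a vector bundle over each $X_p$.
\item In $P_z$, an element $a\in A_{z_\ep}$ equals $a^\ep$ if $\ep$ is $01$ or $12$, and equals $-a^\ep$ if $\ep=02$. Hence $\partial T=\delta T$ in $\wedge^kP$.
\item The natural maps $\ker\rho_x\to\cM_x$, $M_z\to\cM_z$ and $\coker\rho_x\to\cH_x$ are isomorphisms. In particular, \eqref{four} is a sequence of vector bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The simplex $\Delta^p$ contracts to its first vertex and to its last. By Lemma~\ref{lift}, applied to the pullback of $TX$ along $y:\Delta^p\to X$, the inclusions of these two vertices induce quasi-isomorphisms into $\cC(y)$. The vertex $i$ is the last vertex of the face $\{0,\dots,i\}$. So every vertex, and hence every simplicial operator, induces a quasi-isomorphism. The homology of $\cC(y)$ thus has constant dimension, and the differentials have constant rank.

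(2) For $\ep=ij$, take the boundary of $a^\ep$ on the tetrahedron $s_iz$. Its only nonzero faces are $a^\ep$ and $a$, and they occur with the stated relative sign.

(3) For each edge $\ep$ of $z$, the map $m\mapsto m^\ep$ identifies $\ker\rho_{z_\ep}$ with $M_z$. Since the horn maps of $X_2$ are submersions, $\coker\rho_{z_\ep}$ is identified with the cokernel of $T_zX_2\to\bigoplus_{\ep'} T_{z_{\ep'}}X_1$. Up to sign, both identifications commute with the maps to $\cM_z$ and $\cH_z$. The claims hold at $e$, where $\cC(e)$ is the normalized complex $A_e\to T_eX_1$. They follow for all $x$, because $s_0x$ has both $e$ and $x$ as edges. They then follow for all $z$.
\end{proof}

If $\sigma\in\Gamma(W^k)$ vanishes at $e$, then $c_\sigma$ is thus an element of $N^1(X,\cH\otimes\wedge^{k-1}\cM)$. The normalized $k$-vector fields with zero symbol are exactly the elements of $N^2(X,\wedge^k\cM)$.

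\begin{proposition}\label{obstruction}
\begin{enumerate}
\item A section $\sigma$ of $W^k$ vanishing at $e$ is the symbol of a normalized $k$-vector field if and only if $\delta c_\sigma=0$.
\item If $\pi$ is normalized and has a symbol, then $\delta\pi$ is a cocycle in $N^3(X,\wedge^k\cM)$. It vanishes if and only if $\pi$ is multiplicative.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Equations \eqref{symbol} prescribe the contractions of $\pi(z)$ with covectors pulled back from the edges. These covectors span the annihilator of $M_z$. By Lemma~\ref{reps}, the linear relations among them are $\zeta_{01}+\zeta_{12}-\zeta_{02}=0$ for $\zeta\in\cH_z^*$. On such a relation, the prescribed value is
\[ \sigma(\zeta)^{01}+\sigma(\zeta)^{12}-(-1)^{k+1}\sigma(\zeta)^{02}=\langle\delta c_\sigma(z),\zeta\rangle .\]
So $\delta c_\sigma=0$ is necessary. Assume that it holds. The skew-symmetry required in (K) holds on a single edge because $\sigma\in W^k$. It holds on two different edges because $a^\ep$ vanishes on the other edges. Hence the solutions of \eqref{symbol} form an affine bundle modelled on $\wedge^k\cM$. Choose a smooth section $\pi$.

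At $z=s_0x$, the conormal covectors of $s_0X_1$ that annihilate $M_z$ have the form $\zeta'_{01}+\zeta_{12}-\zeta_{02}$. Their contractions with $\pi$ vanish modulo $T(s_0X_1)$, by $\sigma(e)=0$ and Lemma~\ref{deg}. Also $M_z\cap T(s_0X_1)=0$. So the normal component of $\pi$ along $s_0X_1$ is represented by a unique section $\omega_0$ of $\wedge^k\cM$. In the same way we get $\omega_1$ along $s_1X_1$. These two closed submanifolds meet only at $e$, where their tangent spaces are independent and $\omega_0=\omega_1=\pi(e)$. Extend $\omega_0$ and $\omega_1$ to one section $\omega$ over $X_2$. Then $\pi-\omega$ is normalized and has symbol $\sigma$.

(2) Let $\nu_y$ be the normal space of $X_3$ in $X_2^4$ at $y$. The map $\nu_y\to P_y$, $(v_i)\mapsto\sum(-1)^iv_i$, sends the normal component of $\tilde\pi$ to $\delta\pi(y)$. Consider a conormal covector equal to $\zeta_\ep$ and $-\zeta_\ep$ on the two faces containing an edge $\ep$. By \eqref{symbol}, its contraction with $\tilde\pi$ is $\pm\sigma(\zeta)_{(\ep)}$. This has zero normal component by Lemma~\ref{two}.

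The normal component of $\tilde\pi$ therefore lies in $\wedge^k\nu'_y$, where $\nu'_y$ consists of the classes of quadruples that agree along all edges. By horn filling, each such class has a unique representative $(v,0,0,0)$, and $v\in M_{d_0y}$. So $\nu'_y$ maps isomorphically onto $\cM_y$. Finally, $\delta\pi$ is a normalized cocycle because $\pi$ is a normalized cochain of $\wedge^kP$.
\end{proof}

\subsection{Infinitesimal data of multiplicative polyvector fields}

The Lie 2-algebra of $X$ has $\g=T_eX_1$, $\theta=A_e$ and $\phi=\rho_e$. Choose $x^i\in N^1(X)$ and $u^a\in N^2(X)$ whose differentials at $e$ give bases of $\g^*$ and $\theta^*$. Then $(x_{01},x_{12},u)$ are coordinates on $X_2$ near $e$, and $\xi^i=q(x^i)$, $\upsilon^a=q(u^a)$ generate $O$. By Lemma~\ref{deg},
\begin{equation}\label{du}
du(a^{01})=du(a^{12})=du(a)\quad\text{at }e\text{, for all }a\in\theta .
\end{equation}
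Let $I$ be the ideal of functions on $X_2$ vanishing on $s_0X_1$. For $G\in I$, put $q'(G)=q(s_1^*G)\in O^1$.

For $T\in\cT^k$, let $DT\in\cR^k$ be its linear part at $e$. For a normalized $\pi$ with symbol $\sigma$, define a pointed $k$-vector $D\pi$ of degree 0 by
\begin{align*}
D\pi(\upsilon^{a_1},\dots,\upsilon^{a_k})&=q\bigl(\pi(du^{a_1},\dots,du^{a_k})\bigr),\\
D\pi(\xi^i,\upsilon^{a_2},\dots,\upsilon^{a_k})&=q'\bigl(\pi(dx^i_{01},du^{a_2},\dots,du^{a_k})\bigr).
\end{align*}
The right sides make sense because $\pi$ is normalized. The symbol of $D\pi$ is the linear part of $\sigma$ at $e$. For $\omega\in N^2(X,\wedge^k\cM)$ we have $D\omega=q\omega$.

To compare $\delta$ with $[Q,\cdot]$, we evaluate on test forms. Let $O\to B$ be a morphism of nonnegatively graded commutative dg algebras. Put $\Omega_B=\Omega^1_O\otimes_OB$, graded so that $d$ has degree 0. The derivation $\K(d)\circ\kappa$ induces a cosimplicial map
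\[ \kappa:\Omega^1(X_\bullet)\otimes_{C^\infty(X_\bullet)}\BB\to\K(\Omega_B). \]

\begin{lemma}\label{key}
\begin{enumerate}
\item This map is a surjective quasi-isomorphism. Hence every closed element of $\Omega_B$ lifts to a normalized cocycle.
\item If $\pi$ is normalized and has a symbol, and $\alpha_1,\dots,\alpha_k$ are normalized elements of level 2, then
\[ \pi(\alpha_1,\dots,\alpha_k)=D\pi(\kappa\alpha_1,\dots,\kappa\alpha_k)\in B^2 .\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $B$ by the ideals $B^{\geq j}$. This gives filtrations that are finite at each level. On graded pieces, $\kappa$ is the shuffle map $\K\LL\otimes\K(B^j[-j])\to\K(\LL\otimes B^j[-j])$, which is a surjective quasi-isomorphism.

(2) Write $\BB_+=\K(B^{\ge1})$. At level 2, this ideal is $B^1_{01}\oplus B^1_{12}\oplus B^2$. We have $\BB_+\cdot B^2=0$, and $\beta_{01}\gamma_{12}=\beta\gamma\in B^2$ for $\beta,\gamma\in B^1$. The kernels of $s_0^*$ and $s_1^*$ are $B^1_{01}\oplus B^2$ and $B^1_{12}\oplus B^2$. So a normalized element has the form
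\[ \alpha=\mathbf b_a\,du^a+(\beta_{i,12}+\beta_i')\,dx^i_{01}+(\gamma_{i,01}+\gamma'_i)\,dx^i_{12}, \]
with $\mathbf b_a\in\BB_2$, $\beta_i,\gamma_i\in B^1$ and $\beta'_i,\gamma_i'\in B^2$. If $b_a\in B^0$ is the class of $\mathbf b_a$ modulo $\BB_+$, then
\[ \kappa\alpha=b_a\,d\upsilon^a+d\xi^i\,\beta_i+\gamma_i\,d\xi^i .\]

Expand $\pi(\alpha_1,\dots,\alpha_k)$. The coefficients of $\pi$ map into $\BB_+$, because $\pi(e)=0$. So the terms with two or more factors $dx$ vanish, as do the terms containing $\beta'$ or $\gamma'$. In the remaining terms, only the classes $b_a$ of the $\mathbf b_a$ matter. The term without $dx$ gives $D\pi(\upsilon,\dots,\upsilon)$ times the $b$'s. For the others we have, modulo $B^2$,
\begin{align*}
\pi(dx_{01},du,\dots,du)&\equiv D\pi(\xi,\upsilon,\dots,\upsilon)_{01},\\
\pi(dx_{12},du,\dots,du)&\equiv D\pi(\xi,\upsilon,\dots,\upsilon)_{12}.
\end{align*}
The first congruence is the definition of $D\pi$. The second follows from \eqref{symbol} and \eqref{du}, since both lines are computed by the linear part of the same $\sigma$. These terms therefore contribute $D\pi(\xi,\upsilon,\dots)\beta$ and $\gamma\,D\pi(\xi,\upsilon,\dots)$, times the $b$'s. This is the expansion of $D\pi(\kappa\alpha_1,\dots,\kappa\alpha_k)$.
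\end{proof}

\begin{proposition}\label{brackets}
For multiplicative $\pi$, $\pi'$ and $T\in\cT^l$, we have
\[ D[\pi,\pi']=[D\pi,D\pi'],\qquad D(\pi\cdot T)=[D\pi,DT]. \]
\end{proposition}

\begin{proof}
For $F_j\in N^2(X)$ and $G\in I$, we claim that
\begin{align*}
q\,\pi(dF_1,\dots,dF_k)&=D\pi(qF_1,\dots,qF_k),\\
q'\pi(dG,dF_2,\dots,dF_k)&=D\pi(q'G,qF_2,\dots,qF_k),\\
q'\,T^{01}(dF_1,\dots,dF_l)&=DT(qF_1,\dots,qF_l).
\end{align*}
The first line is Lemma~\ref{key}(2) with $B=O$ and $\alpha_j=dF_j$. In the other two, both sides depend only on the differentials of the functions at $e$, and they agree on the coordinates. The three lines show in particular that $D$ is independent of the coordinates.

Formula \eqref{NR} defines the brackets on both sides. At most one argument in $O^1$ occurs in any term, so no Koszul signs arise. Apply the three lines to $[\pi,\pi']$ and to $[\pi,T^{01}]=(\pi\cdot T)^{01}$. The result follows because $q$ and $q'$ are surjective.
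\end{proof}

\begin{proposition}\label{chain}
\begin{enumerate}
\item $D(\partial T)=[Q,DT]$ for $T\in\cT^k$.
\item $[Q,D\pi]=q(\delta\pi)\in O^3\otimes\wedge^kM$ for every normalized $\pi$ that has a symbol. In particular, $D$ maps $\mult k$ to $\cA^k$.
\item Let $t\in\cA^k$. If $\sigma\in\Gamma(W^k)$ vanishes at $e$ and its linear part is the symbol of $t$, then $q(\delta c_\sigma)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the symmetric $O$-algebra on $k$ copies of the dg module $\Der(O)[-2]$. Its new generators have degrees 0 and 1. The identity elements of the $k$ copies of $\Der(O)\otimes_O\Omega^1_O$ give closed elements $\lambda_1,\dots,\lambda_k\in\Omega_B$ of degree 2. The map $t\mapsto t(\lambda)=t(\lambda_1,\dots,\lambda_k)$ is injective on $k$-vectors. It turns $[Q,\cdot]$ into the differential $d_B$.

Lift each $\lambda_j$ to a normalized cocycle $\alpha_j$. Its pullbacks along the maps $\tau:[2]\to[p]$ pair with sections of $\cC_2$ over $X_p$, taking values in $\BB_p$. This pairing kills boundaries and commutes with simplicial operators. Hence $\alpha_1,\dots,\alpha_k$ define a cosimplicial map
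\[ \ev:\Gamma(X_\bullet,\wedge^kP)\to\BB .\]
On normalized cochains it satisfies $\ev\circ\delta=d_B\circ\ev$. By Lemma~\ref{key}(2), $\ev(\pi)=D\pi(\lambda)$. If $F\in N^p(X)$ and $s$ is a section, then $\ev(Fs)=q(F)\ev(s)$ depends only on $\ev(s)$ modulo $\BB_+$. Therefore $\ev(T)=DT(\lambda)$, and $\ev(\omega)=(q\omega)(\lambda)$ for $\omega\in N^p(X,\wedge^k\cM)$. We conclude that
\begin{gather*}
D(\partial T)(\lambda)=\ev(\delta T)=d_B\ev(T)=[Q,DT](\lambda),\\
q(\delta\pi)(\lambda)=\ev(\delta\pi)=d_B\ev(\pi)=[Q,D\pi](\lambda).
\end{gather*}
This proves (1) and (2).

For (3), replace the first copy of $\Der(O)[-2]$ by the quotient of $\Der(O)[-1]$ by the dg submodule generated by its elements of negative degree. This quotient is $O\otimes\h$, with $\h$ in degree 0. Now $\lambda_1$ is closed of degree 1, and it is the tautological element of $\h\otimes\h^*$. Its lift pairs with $\cH$. As before we get a cosimplicial map $\ev:C^\bullet(X,\cH\otimes\wedge^{k-1}\cM)\to\BB$. On normalized cochains it is $q$ followed by an injective map. By hypothesis, $\ev(c_\sigma)=t(\lambda)$. Thus $\ev(\delta c_\sigma)=[Q,t](\lambda)=0$, and so $q(\delta c_\sigma)=0$.
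\end{proof}

\subsection{The universal lifting theorem}

\begin{proof}[Proof of Theorem~\ref{C}]
The first assertion follows from Propositions~\ref{brackets} and~\ref{chain}. Assume that $X$ is 2-connected, and put $E_0=\wedge^k\cM$ and $E_1=\cH\otimes\wedge^{k-1}\cM$. By Theorem~\ref{vanest}, the complexes $J(E_0)$ and $J(E_1)$ are exact in degrees at most 3. In particular, they contain no nonzero 1-cocycle.

\textbf{(1)} \emph{$\partial$ is injective on small sections.}
Let $T$ be small with $\partial T=0$. The symbol of $\partial T$ vanishes, so $T$ is a section of $E_0$ by \eqref{four}. It is then a 1-cocycle in $J(E_0)$, and hence zero.

\textbf{(2)} \emph{The sequence is exact in the middle.}
If $T$ is small, then $D\partial T=[Q,DT]=0$. Conversely, let $\pi\in\mult k$ satisfy $D\pi=0$. Its symbol $\sigma$ is small. By Proposition~\ref{obstruction}(1), $c_\sigma$ is a 1-cocycle in $J(E_1)$, so $c_\sigma=0$. A smooth splitting of \eqref{four} gives a small $T$ such that $\partial T$ has symbol $\sigma$. Then $\omega=\pi-\partial T$ is a cocycle in $N^2(X,E_0)$ with $q\omega=D\omega=0$. Hence $\omega=\delta T'=\partial T'$ for some $T'\in J^1(E_0)$, and $\pi=\partial(T+T')$.

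\textbf{(3)} \emph{$D$ is surjective.}
Let $t\in\cA^k$. Evaluating $[Q,t]=0$ on $(\xi,\xi',\upsilon,\dots,\upsilon)$ gives
\[ t(\xi,\phi^*\xi',\upsilon,\dots,\upsilon)+t(\xi',\phi^*\xi,\upsilon,\dots,\upsilon)=0 .\]
So the symbol of $t$ lies in $\g^*\otimes W^k_e$. Choose $\sigma\in\Gamma(W^k)$ vanishing at $e$ with this linear part. By Proposition~\ref{chain}(3), $\delta c_\sigma$ is a 2-cocycle in $J(E_1)$. It therefore equals $\delta c'$ with $c'$ small. Subtracting from $\sigma$ a small lift of $c'$, we may assume that $\delta c_\sigma=0$. Proposition~\ref{obstruction}(1) now gives a normalized $\pi$ with symbol $\sigma$.

The difference $t'=t-D\pi$ has zero symbol, so it lies in $O^2\otimes\wedge^k\theta$. Moreover $[Q,t']=-q(\delta\pi)$, and this vanishes on $(\xi,\upsilon,\dots,\upsilon)$. Hence $t'(\phi^*\xi,\upsilon,\dots,\upsilon)=0$, that is, $t'\in O^2\otimes\wedge^kM$. Choose $\omega\in N^2(X,E_0)$ with $q\omega=t'$. Then $D(\pi+\omega)=t$.

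By Propositions~\ref{obstruction}(2) and~\ref{chain}(2), $\delta(\pi+\omega)$ is a 3-cocycle in $J(E_0)$. It therefore equals $\delta\omega'$ for some $\omega'\in J^2(E_0)$. The $k$-vector field $\pi+\omega-\omega'$ is multiplicative, and its infinitesimal is $t$.
\end{proof}

\section{Quasi-Poisson weak 2-groups}

\subsection{Quasi-Poisson structures}

\begin{definition}
A \emph{quasi-Poisson structure} on a weak Lie 2-group is a pair $(\pi,\eta)\in\mult2\times\cT^3$ such that
\[ \tfrac12[\pi,\pi]=\partial\eta,\qquad \pi\cdot\eta=0 .\]
Its \emph{twist} by $T\in\cT^2$ is $\bigl(\pi+\partial T,\ \eta+\pi\cdot T+\frac12[T,T]\bigr)$.
\end{definition}

These are the Maurer--Cartan elements and the gauge action of the crossed module of Proposition~\ref{crossed}. In particular, twisting is an action of the additive group $\cT^2$ on the set of quasi-Poisson structures. If $\dim\theta\le2$, then $\eta=0$ and $\pi$ is a Poisson structure on $X_2$.

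By Propositions~\ref{brackets} and~\ref{chain}, the pair $(D\pi,D\eta)$ is a Lie 2-bialgebra structure, which we call the \emph{infinitesimal} of $(\pi,\eta)$. Twisting by $T$ twists the infinitesimal by $DT$. So small twists leave it unchanged.

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $(t,r)$ be a Lie 2-bialgebra structure. By Theorem~\ref{C}, there is $\pi\in\mult2$ with $D\pi=t$. Choose $\eta_0\in\cT^3$ with $D\eta_0=r$. Then
\[ D\bigl(\tfrac12[\pi,\pi]-\partial\eta_0\bigr)=\tfrac12[t,t]-[Q,r]=0 .\]
By Theorem~\ref{C} again, there is exactly one $\eta\in\cT^3$ with $D\eta=r$ and $\partial\eta=\frac12[\pi,\pi]$. The section $\pi\cdot\eta$ is small, since $D(\pi\cdot\eta)=[t,r]=0$. It also satisfies $\partial(\pi\cdot\eta)=\frac12[\pi,[\pi,\pi]]=0$. Hence it vanishes, and $(\pi,\eta)$ integrates $(t,r)$.

Suppose that $(\pi',\eta')$ also integrates $(t,r)$. Then $\pi'=\pi+\partial T$ for a unique small $T$. The twist of $(\pi,\eta)$ by $T$ has bivector $\pi'$ and infinitesimal $(t,r)$. By the uniqueness of $\eta$ shown above, it equals $(\pi',\eta')$. This proves the first assertion, and it shows that small twists act freely. The second assertion follows because $D:\cT^2\to\cR^2$ is surjective.
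\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{A}, it suffices to realize every Lie 2-algebra $V$ as that of a 2-connected weak Lie 2-group. Finite-dimensional integrations are constructed in \cite{RW}. We give a short construction in which the Lie 2-algebra and the connectivity can be read off directly.

By the minimal model theorem \cite{Ko}, $V$ is isomorphic to the direct sum of a linear acyclic Lie 2-algebra and one with $\phi=0$. The first summand is realized by a simplicial vector space, and direct sums are realized by products. So we may assume that $V$ is given by a Lie algebra $\h$, an $\h$-module $M$ and a cocycle $h\in\wedge^3\h^*\otimes M$.

Let $H$ be the connected, simply connected Lie group of $\h$. By \cite[Theorem 1.3(1)]{RW}, its nerve has an \'etale hypercover $U$ such that $U_0$ is a point and every $U_p$ has contractible components. The simplicial set $\pi_0U_\bullet$ is a model of $BH$. This space is 3-connected, since $\pi_2H=0$.

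Put $\Lambda=\pi_4BH$, and choose a simplicial map $\pi_0U_\bullet\to K(\Lambda,4)$ that is an isomorphism on $\pi_4$. Consider the Kan fibration onto $K(\Lambda,4)$ whose total space has as $p$-simplices the normalized $\Lambda$-valued 3-cochains on $\Delta^p$. This total space is contractible. Let $U'$ be the pullback of the fibration to $U$. Then $U'$ is a Lie $\infty$-group, levelwise \'etale over the nerve of $H$. Its realization is the homotopy fibre of $BH\to K(\Lambda,4)$, so $U'$ is 3-connected.

The $H$-module $M$ defines a representation $E$ of $U'$. Near $e$, the group $U'$ agrees with the nerve of $H$. Hence $q$ maps $N^\bullet(U',E)$ onto the Chevalley--Eilenberg complex of $\h$ with values in $M$. By Theorem~\ref{vanest}, $H^4(J(E))=0$. So there is a cocycle $c\in N^3(U',E)$ with $qc=h$.

Let $X_p$ be the set of pairs $(y,m)$, where $y\in U'_p$ and $m$ is a normalized $E_y$-valued 2-cochain on $\Delta^p$ with coboundary $\tau\mapsto c(\tau^*y)$. This is an affine bundle over $U'_p$, and $X$ is a simplicial manifold. The cochain $m$ is arbitrary for $p=2$, and it extends uniquely from any horn for $p\ge3$. The horn maps of $U'$ are local diffeomorphisms for $p\geq2$. Therefore $X$ is a weak Lie 2-group. Since $\|X\|\simeq\|U'\|$, it is 3-connected.

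The tautological cochain $u\in N^2(X,E)$ satisfies $\delta u=c$. The components of $qu$, together with $\h^*$, freely generate the algebra $O$ of $X$. The differential of $qu$ in $O\otimes M$ is $h$. With the sign of $c$ chosen according to one's conventions, this is the Chevalley--Eilenberg algebra of $V$.
\end{proof}

\subsection{Examples}

\begin{example}[String 2-groups]
Let $\g$ be a compact simple Lie algebra, and let $V=(\R\to\g)$ be a string Lie 2-algebra, whose Jacobiator is a nonzero Cartan 3-cocycle. Let $X$ be any 2-connected weak Lie 2-group with Lie 2-algebra $V$. Here $A$ is a line bundle, so $\cT^2=\cT^3=0$. An element of $\cA^2$ is a derivation of $\g$, and the remaining equations hold because $\wedge^2\theta=0$. By Theorem~\ref{A}, the multiplicative Poisson structures on $X_2$ are in bijection with $\Der(\g)\cong\g$. They integrate the weak Lie 2-bialgebras attached to the elements of $\g$ in \cite[Section 1.2]{CSX}.
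\end{example}

\begin{example}[Strict 2-groups]\label{strict}
Let $X$ be the nerve of a crossed module $\Theta\to G$ of connected Lie groups. Then $\Omega\|X\|$ is the homotopy quotient of $G$ by $\Theta$. So $X$ is 2-connected exactly when $\pi_1\Theta\to\pi_1G$ is bijective. This includes the simply connected case treated in \cite{CSX}. In that case, the structures of \cite{CSX} correspond, through their infinitesimals, to those of our classes that have $t_{22}=0$.

There are other classes even here. Take $G=\Theta=\R^2$, with the zero map and the trivial action. Then
\[ \pi=x^1_{01}\,x^2_{12}\ \partial_{u^1}\wedge\partial_{u^2} \]
is a multiplicative Poisson structure, and $D\pi(\upsilon^1,\upsilon^2)=\xi^1\xi^2$. Since $Q=0$, no twist removes this term $t_{22}$.
\end{example}

\begin{example}[The connectivity hypothesis]\label{torus}
Let $X$ be the nerve of the crossed module $\R^2/\mathbb Z^2\to\{1\}$. Its realization is $K(\mathbb Z^2,3)$, so $X$ is 1-connected but not 2-connected. The Lie 2-bialgebra structures on its Lie 2-algebra are the Lie brackets on $\theta^*\cong\R^2$. A multiplicative bivector field on $X_2=\R^2/\mathbb Z^2$ is a smooth homomorphism $X_2\to\wedge^2\theta$, and is therefore zero. So the nonabelian brackets do not integrate on $X$.
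\end{example}

\begin{thebibliography}{99}
\bibitem{BSZ} C.~Bai, Y.~Sheng and C.~Zhu, \emph{Lie 2-bialgebras}, arXiv:1109.1344.
\bibitem{BCLX} F.~Bonechi, N.~Ciccoli, C.~Laurent-Gengoux and P.~Xu, \emph{Shifted Poisson structures on differentiable stacks}, arXiv:1803.06685.
\bibitem{BCH} H.~Bursztyn, A.~Cabrera and M.~del Hoyo, \emph{Poisson double structures}, arXiv:2106.15403.
\bibitem{CH} A.~Cabrera and M.~del Hoyo, \emph{Geometric differentiation of simplicial manifolds}, arXiv:2602.09885.
\bibitem{CSX} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{Poisson 2-groups}, J. Differential Geom. 94 (2013); arXiv:1202.0079.
\bibitem{CSXw} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{Weak Lie 2-bialgebras}, arXiv:1109.2290.
\bibitem{Dr} V.~G.~Drinfeld, \emph{Hamiltonian structures on Lie groups, Lie bialgebras and the geometric meaning of the classical Yang--Baxter equations}, Soviet Math. Dokl. 27 (1983).
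\bibitem{He} A.~Henriques, \emph{Integrating $L_\infty$-algebras}, Compos. Math. 144 (2008).
\bibitem{ILX} D.~Iglesias-Ponte, C.~Laurent-Gengoux and P.~Xu, \emph{Universal lifting theorem and quasi-Poisson groupoids}, J. Eur. Math. Soc. 14 (2012).
\bibitem{Ja} J.~F.~Jardine, \emph{Local homotopy theory}, Springer, 2015.
\bibitem{KLS} C.~Kemp, R.~Laugwitz and A.~Schenkel, \emph{Shifted Poisson structures on higher Chevalley--Eilenberg algebras}, arXiv:2412.12804.
\bibitem{Ko} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).
\bibitem{LS} D.~Li-Bland and P.~\v Severa, \emph{Integration of exact Courant algebroids}, arXiv:1101.3996.
\bibitem{Nu} J.~Nuiten, \emph{Lie algebroids in derived differential topology}, Ph.D. thesis, Utrecht, 2018.
\bibitem{Pr} J.~P.~Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017).
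\bibitem{RW} C.~L.~Rogers and J.~Wolfson, \emph{Lie's third theorem for Lie $\infty$-algebras}, arXiv:2409.08957.
\bibitem{Ro} S.~Ronchi, \emph{Duals of higher vector bundles and cotangents of Lie 2-groupoids}, arXiv:2607.11809.
\bibitem{Sa} P.~Safronov, \emph{Poisson--Lie structures as shifted Poisson structures}, arXiv:1706.02623.
\bibitem{Se} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).
\bibitem{We} A.~Weinstein, \emph{Coisotropic calculus and Poisson groupoids}, J. Math. Soc. Japan 40 (1988).
\end{thebibliography}

\end{document}
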